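\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bL}{\mathbb L}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Zl}{\bZ_\ell}
\newcommand{\Fl}{\overline{\bF}_\ell}
\newcommand{\Ql}{\overline{\bQ}_\ell}
\newcommand{\g}{\hat{\mathfrak g}}
\newcommand{\frakm}{\mathfrak m}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\mO}{\mathcal O}
\newcommand{\CA}{\mathbf{CAlg}}
\newcommand{\Loc}{\on{Loc}}
\newcommand{\Map}{\on{Map}}
\newcommand{\Mat}{\on{Mat}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Exc}{\on{Exc}}
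\newcommand{\Ext}{\on{Ext}}
\newcommand{\Tr}{\on{Tr}}
\newcommand{\Ad}{\on{Ad}}

\begin{document}

\title[The stack of global Langlands parameters]
{A short proof of the algebraicity of the stack of global Langlands parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhu's theorem that, for $\ell>2$, the derived stack of
Langlands parameters of a global function field is algebraic and quasi-smooth
over $\bZ_\ell$, with quasi-compact pieces indexed by residual
pseudorepresentations. We show that parameters with a given residual
pseudorepresentation are closed under infinite products, and conclude by the
adjoint functor theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The conjectural description of the cohomology of moduli of shtukas by coherent
sheaves requires a moduli stack of global Langlands parameters. Zhu
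\cite[\S 3.4]{Zhu} defined this stack over $\Zl$ and proved, for $\ell>2$, that
it is a quasi-smooth derived algebraic stack which breaks into quasi-compact
pieces according to the residual pseudorepresentation of the geometric
fundamental group. The stack has since appeared in the global conjecture of
\cite{LH}, and there is a parallel theory over $\Ql$ \cite{AGK,GLR}. The purpose
of this article is to give a simpler proof of Zhu's theorem, which is recalled
in full as Theorem \ref{T: main}.

The original proof verifies the Artin--Lurie criterion, the hard condition being
the effectivity of formal deformations. It uses the noetherianity of
pseudodeformation rings \cite{Ch}, the finiteness of Cayley--Hamilton algebras
over them \cite{WE}, a characteristic $\ell$ version of the reconstruction of
continuous representations from pseudorepresentations \cite{La,BHKT}, and
Kisin's description of deformation rings at points of characteristic zero
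\cite{Ki}. The decomposition and the quasi-compactness are established
afterwards, the former by means of finiteness theorems in invariant theory.

None of these results is needed here. An accessible functor on animated rings is
a derived affine scheme exactly when it preserves limits. For framed parameters,
finite limits are preserved for formal reasons. So the issue is whether a
product of continuous representations with the same residual
pseudorepresentation is again continuous (Proposition \ref{P: product}). To
prove this, we consider the algebra $E$ spanned by the image of the geometric
fundamental group over a suitable ring of traces. The Weil group acts on $E$
itself, the geometric fundamental group by left multiplication and Frobenius by
conjugation. We apply de Jong's conjecture to this action, so that no
representation has to be reconstructed. De Jong's conjecture, proved by
Gaitsgory \cite{Ga}, is also the arithmetic input of the original proof, and it
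cannot be avoided (Remark \ref{R: necessary}). Apart from it, we use only the
cohomology of affine curves, the Bruhat--Tits fixed point theorem and
foundational material.

The two steps just described are, to our knowledge, new in this problem. The
other ideas have precedents. Testing finiteness over $\Zl$ on
$\kappa[[t]]$-points is the method of \cite[\S 3]{dJ} and \cite[\S 3.4]{Zhu}.
Passing to a pro-$\ell$ quotient and using polynomial identities is as in
\cite{Ch,WE}; see also \cite{PQ} for general reductive groups. The action of
Frobenius on completed group algebras is exploited in \cite{Li}. The statements
of Section \ref{S: spaces} are essentially contained in \cite{Zhu}, but we give
direct proofs. The tangent computation there follows the viewpoint of \cite{GV},
and the use of buildings to obtain integrality of invariants follows
\cite[Theorem 4.8]{BHKT} and \cite{Co}.

Section \ref{S: spaces} contains the definitions and those properties of the
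moduli problem that hold for every $\ell$ different from the characteristic.
Section \ref{S: global} contains the theorem and its proof.

\section{Spaces of continuous representations}\label{S: spaces}

Let $F$ be a global function field with field of constants $\bF_q$, let
$\ell\nmid q$ be a prime, and let $G$ be a connected reductive group over $F$.
Let $\hat G$ be its pinned dual group over $\Zl$, with Lie algebra $\g$. The
Galois group acts on $\hat G$ through a finite quotient
$\Gamma=\on{Gal}(\widetilde F/F)$. We write
\[
M={}^cG=\hat G\rtimes D,\qquad D=\bG_m\times\Gamma,
\]
for the $C$-group, in which $\bG_m$ acts through the half sum of the positive
coroots, and $d:M\to D$ for the projection. We fix a closed embedding
$M\subset\on{SL}_n$ over $\Zl$.

Let $S$ be a non-empty finite set of places containing those ramified in
$\widetilde F$, and let $Y$ be the affine curve obtained by removing $S$. Put
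$\Pi=\pi_1(Y_{\overline\bF_q})$. The Weil group of $Y$ is
$W=\Pi\rtimes\sigma^{\bZ}$, where $\sigma$ lifts the arithmetic Frobenius. Let
$\chi:W\to D(\Zl)$ send $w\in\Pi\sigma^a$ to $(q^{-a},w|_{\widetilde F})$. The
cohomology of smooth affine curves gives two standard facts:
\begin{itemize}
\item[($\Pi$1)] $\Pi$ has $\ell$-cohomological dimension at most one;
\item[($\Pi$2)] the maximal pro-$\ell$ quotient of every open subgroup of $\Pi$
is topologically finitely generated.
\end{itemize}

\subsection{The moduli problem}

For a profinite set $\Sigma$ and a $\Zl$-module $V$, let $C(\Sigma,V)$ be the
module of maps $\Sigma\to V$ that land in a finitely generated submodule and are
continuous for its $\ell$-adic topology. Then
$C(\Sigma,V)=C(\Sigma,\Zl)\otimes V$, and $C(\Sigma,\Zl)$ is flat over $\Zl$.
This formula extends $C(\Sigma,-)$ to complexes and to the $\infty$-category
$\CA$ of animated $\Zl$-algebras. For a disjoint union of profinite sets, such
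as $W^k$, one takes the product over the pieces. The following is the definition
of \cite[\S\S 2.4, 3.4]{Zhu}.

\begin{definition}
For $H=M$ or $D$ and $A\in\CA$, let
\[
\mathcal R_H(A)=\Map_{\CA^\Delta}\bigl(\Zl[H^\bullet],C(W^\bullet,A)\bigr)
\]
be the space of maps of cosimplicial algebras. Let $X$ be the fiber of
$\mathcal R_M\to\mathcal R_D$ over $\chi$, and let $\Loc_{{}^cG,F,S}=X/\hat G$
be its quotient stack under conjugation.
\end{definition}

If $A$ is classical, $X(A)$ is the set of homomorphisms $\rho:W\to M(A)$ with
$d\circ\rho=\chi$ and $\rho|_\Pi\in C(\Pi,\Mat_n(A))$. The matrix entries of
$\rho(W)$ then generate a \emph{finitely generated} $\Zl$-subalgebra
$A_\rho\subset A$, and $\rho\in X(A_\rho)$.

\begin{lemma}\label{L: formal}
The functor $X$ is accessible, preserves finite limits, and satisfies
$X(A)=\varprojlim_k X(\tau_{\leq k}A)$.
\end{lemma}
\begin{proof}
On complexes, $C(W^i,-)$ is exact and $t$-exact, and commutes with
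$\omega_1$-filtered colimits. So on $\CA$ it is accessible and commutes with
finite limits and with truncations. The three properties follow for
$\mathcal R_M$ and $\mathcal R_D$, and pass to the fiber.
\end{proof}

\subsection{Tangent spaces}

Let $A$ be classical, $\rho\in X(A)$, and $V$ an ordinary $A$-module. Let $W$
act on $\g\otimes V$ by $\Ad\rho$. Consider the complex of continuous cochains
with its degree zero term removed,
\begin{equation}\label{E: cochains}
C(W,\g\otimes V)\to C(W^2,\g\otimes V)\to\cdots,
\end{equation}
and let $h^i(V)$ be its cohomology at $C(W^{i+1},\g\otimes V)$. Thus
$h^0(V)=Z^1(W,\g\otimes V)$, and $h^i(V)=H^{i+1}(W,\g\otimes V)$ for $i>0$. We
set $h^i=0$ for $i<0$.

\begin{lemma}\label{L: tangent}
For $k\geq1$, let $\Phi_k$ be the fiber of $X(A\oplus V[k])\to X(A)$ over
$\rho$. Then $\Phi_k=\Omega\Phi_{k+1}$ and $\pi_i\Phi_k=h^{k-i}(V)$, naturally
in $(A,\rho,V)$.
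\end{lemma}
\begin{proof}
The first assertion holds because $X$ preserves pullbacks. For the second, we
work in the $\infty$-topos of presheaves on second countable profinite sets.
There $W=\bigsqcup_a\Pi\sigma^a$ is a group object, each $W^i$ is a coproduct of
representable objects, and $M_A:\Sigma\mapsto M(C(\Sigma,A))$ is a group object.
By the Yoneda lemma, $\mathcal R_M(A)$ is the space of homomorphisms $W\to M_A$,
that is, of pointed maps $BW\to BM_A$. The same holds for $A'=A\oplus V[k]$.

As $M$ is smooth and $C(\Sigma,A')=C(\Sigma,A)\oplus C(\Sigma,V)[k]$, the fiber
of $BM_{A'}\to BM_A$ has a single homotopy presheaf. It sits in degree $k+1$ and
equals $C(-,\on{Lie}M\otimes V)$, with the adjoint action of $M_A$. Moreover
$A\to A'$ provides a section. The pullback of this fibration along $\rho$ is
therefore the Eilenberg--MacLane object $K(\on{Lie}M\otimes V,k+1)$ over $BW$
\cite[\S 7.2.2]{HTT}. The same applies to $D$, and $\on{Lie}M\to\on{Lie}D$ is
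surjective with kernel $\g$. Hence $\Phi_k$ is the space of pointed sections of
$K(\g\otimes V,k+1)$ over $BW$, and
$\pi_i\Phi_k=H^{k+1-i}(BW,*;\g\otimes V)$. Representable presheaves have no
higher cohomology, so the bar construction computes this relative cohomology by
\eqref{E: cochains}.
\end{proof}

\begin{lemma}\label{L: cohomology}
Suppose that $A$ is finitely generated over $\Zl$. Then $h^i=0$ for $i\geq2$,
each functor $h^i$ commutes with products of $A$-modules, and $h^i(A)$ is a
finite $A$-module.
\end{lemma}
\begin{proof}
The $\Zl$-span $\Lambda$ of $\Ad\rho(\Pi)$ is a finite $\Zl$-algebra, and
$\g\otimes V$ is the filtered union of its finitely generated
$\Lambda$-submodules $U$. By ($\Pi$1), the groups $H^i(\Pi,U/\ell^r)$ vanish for
$i\geq2$, and have surjective transition maps for $i=1$. So $H^i(\Pi,U)=0$, and
hence $H^i(\Pi,\g\otimes V)=0$, for $i\geq2$. It follows that
$Z(V):=Z^1(\Pi,\g\otimes V)$ is an exact functor of $V$. It commutes with direct
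sums, so $Z(V)=Z(A)\otimes_AV$.

Choose an open subgroup $N\subset\Pi$ with pro-$\ell$ image in $\Lambda^\times$.
A cocycle with values in $U$ gives a homomorphism
$N\to U\rtimes\Lambda^\times$ with pro-$\ell$ image. By ($\Pi$2), cocycles are
therefore determined by their values on a fixed finite subset of $\Pi$. As $A$
is noetherian, $Z(A)$ is finitely presented, and so $Z$ commutes with products.

Linear functors that commute with products and take $A$ to a finite module are
stable under kernels, cokernels and extensions. Now $H^0(\Pi,\g\otimes V)$ and
$H^1(\Pi,\g\otimes V)$ are the kernel and the cokernel of $\g\otimes V\to Z(V)$.
The lemma follows from the exact sequences (with coefficients in $\g\otimes V$)
\begin{gather*}
0\to H^{i-1}(\Pi)_\sigma\to H^i(W)\to H^i(\Pi)^\sigma\to0,\\
0\to H^0(W)\to\g\otimes V\to Z^1(W)\to H^1(W)\to0.\qedhere
\end{gather*}
\end{proof}

\subsection{Residual pseudorepresentations}\label{SS: residual}

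Let $\Exc$ be the classical excursion algebra of $\Pi$: the colimit of the rings
$\Zl[M^k]^{\hat G}$ over homomorphisms to $\Pi$ from free monoids on $k\geq0$
letters. It is generated by symbols $f(\gamma_1,\dots,\gamma_k)$ with
$f\in\Zl[M^k]^{\hat G}$ and $\gamma_i\in\Pi$. A pseudorepresentation of $\Pi$
with values in a classical algebra $A$ is a homomorphism $\Exc\to A$. Every
$\rho\in X(A)$ gives one, namely
\[
\Tr\rho:\ f(\gamma_1,\dots,\gamma_k)\mapsto f(\rho(\gamma_1),\dots,\rho(\gamma_k)).
\]
The letter $\Theta$ will denote a $\on{Gal}(\Fl/\bF_\ell)$-orbit of $\Fl$-valued
pseudorepresentations that lie over $\chi$ and come from the quotient of $\Pi$
by an open normal subgroup. These are the closed points that index the
decomposition in \cite{Zhu}.\footnote{There the invariants are formed modulo
$\ell^r$. This does not affect the $\Fl$-points of $M^k/\!\!/\hat G$, which in
either case are the closed $\hat G(\Fl)$-orbits \cite[Theorem 3]{Se}.}
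Such a $\Theta$ is determined by its kernel $\frakm_\Theta\subset\Exc$.

\begin{lemma}\label{L: building}
Let $K$ be a finite extension of $\bQ_\ell$ or of $\bF_\ell((t))$, and let
$\rho\in X(K)$. After a finite extension of $K$, some $\hat G(K)$-conjugate of
$\rho(\Pi)$ lies in $M(\mO_K)$. In particular, $\Tr\rho$ has integral values.
\end{lemma}
\begin{proof}
The group $\hat G(K)\rtimes\Gamma$ acts on the extended building of $\hat G_K$,
and the stabilizer of the origin $o$ is $\hat G(\mO_K)\rtimes\Gamma$. The
compact subgroup $\rho(\Pi)$ fixes a point of the reduced building
\cite[\S 3.2]{BT}, hence the barycenter of a facet. In the Euclidean factor it
fixes the barycenter of the finite orbit of the origin. So after conjugation it
fixes a rational point of the apartment of the standard torus $\hat T$. Over a
sufficiently ramified extension this point is $g\cdot o$ with $g\in\hat T(K)$,
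and we conjugate by $g^{-1}$.
\end{proof}

Thus every $\rho\in X(\Ql)$ has a residual pseudorepresentation $\Theta$, the
reduction of $\Tr\rho$. For $\rho\in X(\Fl)$, this term means $\Tr\rho$ itself.

\begin{lemma}\label{L: constant}
Let $A$ be a finitely generated $\Zl$-algebra with connected spectrum, and let
$\rho\in X(A)$. Then $\Tr\rho(\Exc)$ is a local ring, integral over $\Zl$. All
$\Fl$- and $\Ql$-points of $\Spec A$ have the same residual pseudorepresentation
$\Theta$, and the maximal ideal of $\Tr\rho(\Exc)$ is the image of
$\frakm_\Theta$.
\end{lemma}
\begin{proof}
Let $a\in\Tr\rho(\Exc)$, and let $\overline K$ be an algebraic closure of
$\bQ_\ell$ or of $\bF_\ell((t))$. The values of $a$ at the $\overline K$-points
of $\Spec A$ form a constructible subset of $\overline K$. By Lemma
\ref{L: building} it lies in the valuation ring, so it is finite. Hence there is
a monic $f\in\Zl[x]$ such that $f(a)$ vanishes at all $\Ql$- and $\Fl$-points.
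By the Nullstellensatz, applied to both fibers of $\Spec A$, the element $f(a)$
is nilpotent. Thus $\Tr\rho(\Exc)$ is integral over the henselian ring $\Zl$.
Having no non-trivial idempotents, it is local. The residual
pseudorepresentation at any point factors through its residue field, which gives
the remaining assertions.
\end{proof}

For $A$ classical and $\rho\in X(A)$, we group the connected components of
$\Spec A_\rho$ according to $\Theta$. This gives orthogonal idempotents
$e_\Theta(\rho)\in A$, almost all zero, with sum $1$. Over finitely generated
algebras they are determined by the residual pseudorepresentations at points, so
they are functorial in $A$ and invariant under $\hat G$. For animated $A$ we
apply this construction to $\pi_0A$.

Let $X^\Theta$ be the fiber over $1$ of
$e_\Theta:X\to\Spec\Zl[e]/(e^2-e)$. It is an open and closed $\hat G$-stable
subfunctor of $X$, and being a fiber, it inherits the properties in Lemma
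\ref{L: formal}. Since $X$ preserves finite products, a point of $X(A)$ amounts
to a finite decomposition $A=\prod A_\Theta$ together with points of
$X^\Theta(A_\Theta)$. In other words,
\begin{equation}\label{E: decomposition}
X=\bigsqcup_\Theta X^\Theta .
\end{equation}

\section{Algebraicity of the stack of global parameters}\label{S: global}

A derived scheme over $\Zl$ is quasi-smooth if it is locally of finite
presentation and its cotangent complex has Tor-amplitude in $[-1,0]$. An
algebraic stack is quasi-smooth if it has a smooth atlas of this kind.

\begin{theorem}[Zhu]\label{T: main}
Let $\ell>2$. Every $X^\Theta$ is a quasi-smooth derived affine scheme over
$\Zl$. Consequently $\Loc_{{}^cG,F,S}$ is algebraic and quasi-smooth over $\Zl$,
and
\[
\Loc_{{}^cG,F,S}=\bigsqcup_\Theta\Loc^\Theta_{{}^cG,F,S},\qquad
\Loc^\Theta_{{}^cG,F,S}=X^\Theta/\hat G .
\]
The substack indexed by $\Theta$ is open, closed and quasi-compact, and all of
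its $\Fl$- and $\Ql$-points have residual pseudorepresentation $\Theta$.
\end{theorem}

The hypothesis on $\ell$ enters only through the following statement. It was
conjectured by de Jong, who reduced it to geometrically absolutely irreducible
representations on projective curves \cite[\S 2]{dJ}. That case is due to
Gaitsgory \cite{Ga}.

\begin{theorem}[de Jong, Gaitsgory]\label{T: de Jong}
Let $\kappa$ be a finite field of characteristic $\ell>2$. Under every
continuous homomorphism $\pi_1(Y)\to\on{GL}_r(\kappa((t)))$, the image of $\Pi$
is finite.
\end{theorem}

\subsection{Products of parameters}

We need a classical lemma of Shirshov \cite{Sh}. We include a proof by recurrent
words, an approach due to Justin and Pirillo \cite{JP}.

\begin{lemma}\label{L: Shirshov}
Given $n$ and $s$, there is an integer $b$ with the following property. Let
$T\subset A$ be commutative rings and $x_1,\dots,x_s\in\Mat_n(A)$. If all words
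of length at most $b$ in the $x_i$ have characteristic polynomial in $T[x]$,
then the $T$-algebra generated by the $x_i$ is a finite $T$-module.
\end{lemma}
\begin{proof}
Put $m=n^2+1$, and order the words in $s$ letters first by length and then
lexicographically. Call a word \emph{special} if it is the $n$th power of a
non-empty word, or if it is a product $u_1\cdots u_m$ that is made smaller by
every non-trivial permutation of the $u_i$. We claim that for some $b$, every
word of length $b$ has a special factor.

Otherwise, by K\"onig's lemma, the infinite words without special factors form a
non-empty closed shift-stable subset of $\{1,\dots,s\}^{\mathbb N}$. Take $z$ in
a minimal non-empty closed shift-stable subset of it. Then $z$ is in the orbit
closure of each of its shifts, so every factor of $z$ occurs infinitely often.
The shifts of $z$ are distinct, because $z$ contains no $n$th power. So $z$ has
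$m$ factors $v_1>\dots>v_m$ of the same length. Choosing disjoint occurrences of
them in this order, we find a factor $u_1\cdots u_m$ in which $u_i$ begins with
$v_i$. This factor is special, a contradiction.

After evaluation at the $x_i$, a special word of length at most $b$ is a
$T$-linear combination of smaller words. For an $n$th power this is the
Cayley--Hamilton theorem. In the other case it follows from
$\sum_\tau\on{sgn}(\tau)u_{\tau(1)}\cdots u_{\tau(m)}=0$, which holds because
the left side is alternating and $A$-multilinear in more than $n^2$ matrices.
By induction, the words of length less than $b$ span the algebra.
\end{proof}

\begin{prop}\label{P: product}
Let $\ell>2$. For every family $(A_j)$ of classical $\Zl$-algebras, we have
$X^\Theta(\prod_jA_j)=\prod_jX^\Theta(A_j)$.
\end{prop}
\begin{proof}
Let $\rho_j\in X^\Theta(A_j)$. Put $A=\prod A_j$ and $\rho=(\rho_j):W\to M(A)$.
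We must show that $\rho|_\Pi\in C(\Pi,\Mat_n(A))$; the condition
$e_\Theta(\rho)=1$ then holds componentwise. Replacing $A_j$ by the connected
factors of $(A_j)_{\rho_j}$, we may assume that each $A_j$ is as in Lemma
\ref{L: constant}. We may also assume that the family is non-empty.

\smallskip
\emph{Step 1: a pro-$\ell$ subgroup.}
Let $T_j\subset A_j$ be the $\Zl$-algebra generated by the coefficients of the
characteristic polynomials of the elements of $\rho_j(\Pi)$. These coefficients
span a finite $\Zl$-module, so $T_j$ is a finite local $\Zl$-algebra by Lemma
\ref{L: constant}. The $T_j$-span $E_j$ of $\rho_j(\Pi)$ is also a finite
$\Zl$-algebra. We give $\prod T_j$ and $\prod E_j$ the product of the
$\ell$-adic topologies. They are profinite rings, and $\rho:\Pi\to\prod E_j$ is
continuous.

Let $N\subset\Pi$ be an open normal subgroup such that $\Theta$ comes from
$\Pi/N$. For $\gamma\in N$, write the characteristic polynomial of
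$\rho(\gamma)-1$ as
\[
\phi_\gamma(x)=x^n+c_1(\gamma)x^{n-1}+\dots+c_n(\gamma).
\]
Since $\Theta$ takes the same values at $\gamma$ and at $1$, Lemma
\ref{L: constant} shows that the $j$th component of $c_i(\gamma)$ lies in the
maximal ideal of $T_j$. By Cayley--Hamilton, $\rho_j(\gamma)$ is unipotent in
every $E_j/\ell^r$. Hence $\rho(N)$ is a pro-$\ell$ group. By ($\Pi$2), it is
topologically generated by the images of some $\gamma_1,\dots,\gamma_s\in N$.

\smallskip
\emph{Step 2: a noetherian ring of traces.}
Let $b$ be as in Lemma \ref{L: Shirshov}, and let $w$ run over the words of
length at most $b$ in the $\gamma_i$. The finitely many elements $c_i(w)$ are
topologically nilpotent, so they define a continuous homomorphism
\[
\Zl[[t_{i,w}]]\to\prod T_j,\qquad t_{i,w}\mapsto c_i(w).
\]
Its image $T\subset A$ is a complete noetherian local ring with residue field
$\bF_\ell$, whose maximal ideal $\frakm$ is generated by $\ell$ and the
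$c_i(w)$. By Lemma \ref{L: Shirshov}, the $T$-algebra generated by the
$\rho(\gamma_i)$ is a finite $T$-module. It is thus compact, hence closed in
$\prod E_j$, and so it contains $\rho(N)$. As $N$ has finite index, the $T$-span
$E$ of $\rho(\Pi)$ is a finite $T$-module as well. Its topology as a subspace of
$\prod E_j$ is the $\frakm$-adic one, because a continuous surjection from the
compact space $\Zl[[t_{i,w}]]^{\oplus r}$ to a Hausdorff space is a quotient
map.

It now suffices to show that $T/\ell$ is artinian. Indeed, $T$ and $E$ are then
finite over $\Zl$, and their $\frakm$-adic topology is the $\ell$-adic one.

\smallskip
\emph{Step 3: the action of $W$ on $E$.}
Suppose that $T/\ell$ is not artinian, and choose a prime $\frakp\ni\ell$ with
$\dim T/\frakp=1$. The normalization of $T/\frakp$ is finite over it, and is
isomorphic to $\kappa[[t]]$ with $\kappa$ finite. Since $\rho(\sigma)$
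normalizes $\rho(\Pi)$ and commutes with the scalars $T$, the formula
\[
(\gamma\sigma^a)\cdot e=\rho(\gamma)\,\rho(\sigma)^a\,e\,\rho(\sigma)^{-a}
\qquad(\gamma\in\Pi,\ a\in\bZ)
\]
defines a continuous $T$-linear action of $W$ on $E$. The group $\on{Aut}_T(E)$
is profinite, so the action extends to the profinite completion $\pi_1(Y)$ of
$W$. By Theorem \ref{T: de Jong}, $\Pi$ acts on the $\kappa((t))$-vector space
$E_\frakp/\frakp E_\frakp$ through a finite group. Hence $N$ acts through a
finite $\ell$-group, and therefore unipotently.

Let $\gamma\in N$ and $y=\rho(\gamma)-1$, so that
$y^kE_\frakp\subset\frakp E_\frakp$ for some $k\geq 1$. The determinant trick
gives a monic $f\in T_\frakp[x]$, congruent to a power of $x$ modulo $\frakp$,
such that $f(y)=0$ in $E_\frakp\subset\Mat_n(A_\frakp)$. Here
$A_\frakp=A\otimes_TT_\frakp$, which contains $T_\frakp$. Taking determinants in
\[
f(x)=f(x)-f(y)=(x-y)\,g(x,y),
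\]
we see that $\phi_\gamma$ divides $f^n$ in $A_\frakp[x]$. Now let $\gamma=w$ be
one of the words of Step 2. Then $\phi_w$ is monic with coefficients in $T$, so
by uniqueness of Euclidean division it divides $f^n$ in $T_\frakp[x]$. Thus
$\phi_w\equiv x^n$ modulo $\frakp$. So $\frakp$ contains $\ell$ and all the
$c_i(w)$, that is, $\frakp=\frakm$. This contradicts $\dim T/\frakp=1$.
\end{proof}

\subsection{The derived structure}

\begin{proof}[Proof of Theorem \ref{T: main}]
We first show that $X^\Theta$ preserves all products. Call a family $(A_j)$ in
$\CA$ \emph{good} if $X^\Theta(\prod A_j)\to\prod X^\Theta(A_j)$ is an
equivalence. Classical families are good by Proposition \ref{P: product}.

Consider next a family $(A_j\oplus V_j[k])$ with $A_j$ and $V_j$ classical and
$k\geq1$. To see that it is good, we may compare fibers over a point
$\rho\in X^\Theta(A)$, where $A=\prod A_j$. By Lemma \ref{L: tangent}, the map
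of fibers is a map of loop spaces which on homotopy groups is
$h^i(\prod V_j)\to\prod h^i(V_j)$. This is an isomorphism by Lemma
\ref{L: cohomology}, applied to the finitely generated algebra $A_\rho$.

For any $A\in\CA$ and $k\geq1$, the Postnikov tower gives a pullback
\[
\tau_{\leq k}A\simeq\tau_{\leq k-1}A\times_{\pi_0A\oplus(\pi_kA)[k+1]}\pi_0A
\]
(see \cite[Lemma 2.2.1.1]{TV}). Since $X^\Theta$ preserves pullbacks, families
of $k$-truncated algebras are good by induction on $k$. Since truncation
commutes with products and $X^\Theta(A)=\varprojlim X^\Theta(\tau_{\leq k}A)$,
all families are good.

Thus $X^\Theta$ preserves products and pullbacks, and so all small limits. An
accessible limit-preserving functor from a presentable $\infty$-category to
spaces is corepresentable \cite[Proposition 5.5.2.7]{HTT}. Hence
$X^\Theta=\Spec R$ for some $R\in\CA$. Put $B=\pi_0R$, and let
$\rho\in X^\Theta(B)$ be the universal classical point. It is defined over
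$B_\rho$, so the identity of $B$ factors through $B_\rho\subset B$. Therefore
$B$ is finitely generated over $\Zl$.

Let $\bL$ be the cotangent complex of $R$ over $\Zl$. For an ordinary $B$-module
$V$ we have $\Phi_k=\Map_R(\bL,V[k])$, so Lemma \ref{L: tangent} gives
$\Ext^i_R(\bL,V)=h^i(V)$. Choose a map $R^r\to\bL$ that is surjective on
$\pi_0\bL=\Omega_{B/\Zl}$. Its fiber $P$ is connective, and by Lemma
\ref{L: cohomology},
\[
\Ext^i_R(P,V)=h^{i+1}(V)=0\qquad(i\geq1).
\]
A connective module with no higher $\Ext$ into discrete modules is projective
\cite[Proposition 7.2.2.6]{HA}, so $P$ is projective. The exact sequence
$B^r\to\on{Hom}_B(\pi_0P,B)\to h^1(B)$ shows that the dual of $\pi_0P$ is a
finite $B$-module. As $\pi_0P$ embeds in its double dual, $P$ is finite
projective. Hence $\bL$ is perfect, with Tor-amplitude in $[-1,0]$. Finally, an
animated algebra with finitely presented $\pi_0$ and perfect cotangent complex
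is locally of finite presentation \cite[Proposition 2.2.2.4]{TV}. So $X^\Theta$
is quasi-smooth.

The assertions about $\Loc_{{}^cG,F,S}$ follow on dividing
\eqref{E: decomposition} by the smooth affine group $\hat G$. The $\Fl$- and
$\Ql$-points of $X^\Theta/\hat G$ lift to $X^\Theta$, where their residual
pseudorepresentation is $\Theta$ by definition.
\end{proof}

\begin{remark}\label{R: necessary}
Every proof of Theorem \ref{T: main} must either use or reprove Theorem
\ref{T: de Jong}. Indeed, for $G=\on{GL}_r$ a twist identifies $X$ with the
space of $\on{GL}_r$-valued representations of $W$. Given a continuous
$\rho:\pi_1(Y)\to\on{GL}_r(\kappa[[t]])$, its reductions modulo the powers of
$t$ lie in a single $X^\Theta$. As $X^\Theta$ is affine, we get
$\rho\in X^\Theta(\kappa[[t]])$. So $\rho(\Pi)$ spans a finite
$\bF_\ell$-vector space, and is finite.
\end{remark}

\end{document}
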